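\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\title{Critical Points of Analytic Functions on Exotic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least number of critical points of a real analytic function on a closed manifold is not determined by the homeomorphism type of the manifold. The same holds for smooth functions with cone-like critical points, and for the least number of critical values of a Morse function. We prove this by turning a function with three critical values on a $4$--manifold into a decomposition with three contractible pieces, and then finding non-separating $3$--spheres in such decompositions when the Euler characteristic is small.
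\end{abstract}

\maketitle

Lusternik and Schnirelmann bounded the number of critical points of a smooth function on a closed manifold $M$ from below by a homotopy invariant of $M$. Takens~\cite{takens} studied the least possible number, $\Crit(M)$, by means of decompositions of $M$ into balls, and Sadykov and Trunov~\cite{st} later refined this correspondence in dimensions at least six. Whether $\Crit$ is itself a homotopy invariant is an open question; see~\cite[Chapter 7]{clot} for background and Kundu and Rudyak~\cite{kr} for the question and the cases in which invariance is known. In this paper we give a negative answer for real analytic functions and, more generally, for smooth functions whose level sets have tame ends. Our examples are homeomorphic, and not just homotopy equivalent. We do not settle the question for arbitrary smooth functions, whose level sets are allowed to be wild. We begin by showing that a function with three critical values cuts a $4$--manifold into pieces arranged as in the trisections of Gay and Kirby~\cite{gk}, except that the pieces need not meet in handlebodies and the central surface need not be connected. Next we count the components of this surface and use the spherical ones to split off $S^3$--bundles over $S^1$, which rules out such functions on an exotic manifold of Akbulut~\cite{akbulut}. The last section constructs an analytic function with three critical points on the corresponding standard manifold.

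\section{Transforming Functions into Fillings}\label{sec:fillings}

Manifolds are smooth but not necessarily orientable, and corners are rounded or introduced as needed. A closed smooth manifold has a compatible real analytic structure, unique up to analytic diffeomorphism~\cite{grauert}, and we fix one whenever we speak of analytic functions.

\begin{definition}
A smooth function on a closed $4$--manifold is \emph{tame} if it has finitely many critical points and each of its level sets, with the critical points removed, is homeomorphic to the interior of a compact (possibly empty) $3$--manifold.
\end{definition}

This holds if the critical points are cone-like (compare King~\cite{king}), meaning that each is isolated and has a neighborhood in its level set homeomorphic to the cone on a closed, possibly empty, surface. Thus Morse functions are tame. So are real analytic functions with finitely many critical points, by the local conic structure of analytic sets~\cite{milnor,bv}. For this class of functions, the invariance problem reads as follows.

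\begin{question}\label{question}
Is the least number of critical points of a tame function, or of a real analytic function, on a closed manifold determined by the homotopy type of the manifold?
\end{question}

Write $S^1\tw S^3$ for the non-orientable $S^3$--bundle over $S^1$, and let
$$Q=(S^1\tw S^3)\#(S^2\times S^2).$$
We need one fact about exotic structures.

\begin{theorem}[Akbulut~\cite{akbulut}; see~\cite{kpr}]\label{thm:akbulut}
There is a closed smooth $4$--manifold $P$, homeomorphic to $Q$, such that $P\# r(S^2\times S^2)$ is not diffeomorphic to $Q\# r(S^2\times S^2)$ for any $r\geq 0$.
\end{theorem}

The homeomorphism comes from Wang's classification~\cite{wang}. Kasprowski, Powell and Ray~\cite{kpr} explain this, and show that Akbulut's argument applies for every $r$. For $k\geq 1$ set
$$P_k=P\#(k-1)(S^1\times S^3),\qquad Q_k=Q\#(k-1)(S^1\times S^3).$$
These manifolds are homeomorphic, their fundamental group is free of rank $k$, and their Euler characteristic is $4-2k$. Our answer to Question~\ref{question} is:

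\begin{theorem}\label{thm:main}
For every $k\geq 1$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every tame function on $P_k$ has at least four critical values. In particular, every real analytic function on $P_k$ has at least four critical points.
\item There is a real analytic function on $Q_k$ with exactly three critical points, and a Morse function on $Q_k$ with exactly three critical values.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:splitting} and part (b) in Section~\ref{sec:building}. Both proofs pass through the following variant of the fillings introduced in~\cite{takens}. By a \emph{homotopy ball} we mean a compact contractible $4$--manifold with boundary diffeomorphic to $S^3$. We will never need to know that a homotopy ball is standard.

\begin{definition}
A \emph{filling} of a closed connected $4$--manifold $M$ is a decomposition $M=X_1\cup X_2\cup X_3$ into non-empty compact codimension $0$ submanifolds with corners, with disjoint interiors, such that:
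\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every component of every $X_i$ is a homotopy ball.
\item The \emph{central surface} $F=X_1\cap X_2\cap X_3$ is a closed surface with a neighborhood $F\times D^2$, in which the $X_i$ are the products of $F$ with three sectors of $D^2$.
\item Each $H_{ij}=X_i\cap X_j$ is a compact $3$--manifold with boundary $F$, and $\partial X_i=H_{ij}\cup_F H_{il}$ whenever $\{i,j,l\}=\{1,2,3\}$.
\end{enumerate}
The filling is \emph{connected} if each $X_i$ is connected. (Even then, $F$ and the $H_{ij}$ may be disconnected.)
\end{definition}

Notice that no $H_{ij}$ has a closed component. Such a component would be the whole boundary of a component of $X_i$ and of a component of $X_j$. These two would make up all of $M$, leaving no room for the third piece.

The homotopy balls will come from the next observation.

\begin{lemma}\label{lem:cone}
Let $N$ be a compact $4$--manifold and $S\subset\Int N$ a finite set, and suppose that $N\setminus S$ is homeomorphic to $\partial N\times[0,\infty)$. Then every component of $N$ is a homotopy ball.
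\end{lemma}

\begin{proof}
The ends of $N\setminus S$ correspond both to the points of $S$ and to the components of $\partial N$. Hence each component of $N$ is the cone on a component $Y$ of $\partial N$, with cone point some $p\in S$, and so is contractible. For large $s$, the homotopy equivalence $Y\times\{s\}\to Y\times[0,\infty)$ factors through a punctured coordinate ball about $p$. Thus $Y$ is simply connected, and $Y\cong S^3$ by Perelman's theorem~\cite{mt}.
\end{proof}

\begin{theorem}\label{thm:filling}
If a closed connected $4$--manifold $M$ has a tame function with exactly three critical values, then $M$ has a filling. If it has a tame function with fewer critical values, then $M$ is simply connected.
\end{theorem}

The middle piece of the filling will be a union of cylindrical neighborhoods of critical points, as used in~\cite{king,st}.

\begin{proof}
Let $f$ be a tame function. Choose a Riemannian metric and, away from the critical points, set $\xi=\nabla f/|\nabla f|^2$. The minimum of $f$ is attained on a finite set $S_-$. If $a$ lies strictly between the two lowest critical values, the flow of $\xi$ identifies $\{f\leq a\}\setminus S_-$ with $f^{-1}(a)\times[0,\infty)$. By Lemma~\ref{lem:cone}, the components of $\{f\leq a\}$ are homotopy balls, and the same holds at the maximum. If there are only two critical values, it follows that $M$ is a union of two homotopy balls along their boundaries. This proves the second statement.

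Now suppose that there are three critical values, which we may take to be $-2$, $0$ and $2$. The components of $B_-=\{f\leq -1\}$ and $B_+=\{f\geq 1\}$ are homotopy balls. Let $S$ be the set of critical points in $Z=f^{-1}(0)$. Since $f$ is tame and smooth structures on $3$--manifolds are unique, there is a smooth decomposition
$$Z\setminus S=L\cup_{F}\bigl(F\times[0,\infty)\bigr),$$
with $L$ a compact $3$--manifold and $F=\partial L$. The flow line of $\xi$ through a point of $Z\setminus S$ satisfies $f=t$ at time $t$, so it exists for $t\in[-1,1]$. We use the flow to regard $(Z\setminus S)\times[-1,1]$ as an open subset of $f^{-1}[-1,1]$ on which $f$ is the second coordinate. Set
\begin{itemize}[itemsep=0pt]
\item $X_1=B_-\cup (L\times[-1,0])$,
\item $X_2=f^{-1}[-1,1]\setminus(\Int L\times[-1,1])$, and
\item $X_3=B_+\cup(L\times[0,1])$.
\end{itemize}
These pieces are non-empty and satisfy conditions (ii) and (iii), with central surface $F\times\{0\}$. Moreover $X_1\cong B_-$ and $X_3\cong B_+$. By Lemma~\ref{lem:cone}, it remains to show that $X_2\setminus S$ is homeomorphic to $\partial X_2\times[0,\infty)$.

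Define two functions $h,r:X_2\setminus S\to[0,\infty]$. The first is $h=-\log|f|$. The second is the $[0,\infty)$ coordinate on the open subset $F\times[0,\infty)\times[-1,1]$, and is $\infty$ elsewhere; it is continuous because the sets $\{r\leq s\}$ are compact. Where $f=0$ we have $r<\infty$, so
$$\rho=\min(h,r)$$
is finite and continuous. Its zero set is $\partial X_2$. It is also proper, since
$$\{\rho\leq s\}=\bigl(X_2\cap\{|f|\geq e^{-s}\}\bigr)\cup\bigl(F\times[0,s]\times[-1,1]\bigr).$$

Choose a smooth function $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and extend it continuously to $\pm\infty$. Consider the vector field
$$\eta=-f\,\xi+\beta(r-h)\,\partial_r$$
on $X_2\setminus S$. The coefficient $\beta(r-h)$ vanishes near any point where $r=\infty$ and equals $1$ near any point where $h=\infty$, so $\eta$ is smooth. It points inward along both faces $\{h=0\}$ and $\{r=0\}$ of the boundary. Along its flow, $h$ increases at unit speed wherever it is finite, and $r$ increases at unit speed on a neighborhood of $\{r\leq h\}$. Hence $\rho$ increases at unit speed everywhere. As $\rho$ is proper, every flow line can be followed backward to $\partial X_2$ and forward for all time. The flow gives the required homeomorphism.
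\end{proof}

\section{Fillings with Disconnected Central Surface}

The central surface of a filling embeds in a union of $3$--spheres, so it is orientable. We keep track of the number $u(F)$ of its components that have positive genus. The first lemma is the usual device of joining balls by tubes, as in~\cite{takens}.

\begin{lemma}\label{lem:join}
If $M$ has a filling with central surface $F$, then it has a connected filling with central surface $F'$ satisfying $u(F')\leq u(F)$.
\end{lemma}

\begin{proof}
Suppose that $X_3$ is disconnected. We claim that some component of $H_{12}$ meets two different components of $X_3$. If not, then since $H_{12}$ has no closed components, each of its components meets exactly one component of $X_3$. A component of $X_1$ or $X_2$ has connected boundary, so it too meets exactly one component of $X_3$. A component of $X_1$ and a component of $X_2$ which intersect share a component of $H_{12}$, and so meet the same component of $X_3$. This partitions $M$ into disjoint non-empty closed sets indexed by the components of $X_3$, contradicting the connectedness of $M$.

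So there is a properly embedded arc in $H_{12}$ with its ends on different components of $X_3$. Remove a tubular neighborhood of this arc from $X_1\cup X_2$ and add it to $X_3$. The diffeomorphism types of $X_1$ and $X_2$ do not change, while two components of $X_3$ are replaced by their boundary connected sum, which is again a homotopy ball. Two different components of $F$ are replaced by their connected sum, so $u$ does not increase. We repeat this until $X_3$ is connected, and then treat $X_1$ and $X_2$ in the same way.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $M$ has a connected filling with central surface $F$. Then $\pi_1(M)$ is free. If $k$ is its rank, then:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $F$ has $2k+1$ components, and each $H_{ij}$ has $k+1$ components.
\item The genera of the components of $F$ add up to $\chi(M)-2+2k$.
\item If $k\geq 1$, at least three different components of $F$ each form the entire boundary of a component of some $H_{ij}$.
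\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the number of components of $F$ and $n_{ij}$ the number of components of $H_{ij}$. Let $T_i$ be the graph dual to $F$ in $\partial X_i\cong S^3$. Its vertices are the components of $H_{ij}$ and $H_{il}$, and its edges are the components of $F$. Every closed connected surface in $S^3$ separates, so $T_i$ is a tree and
$$n_{ij}+n_{il}=c+1.$$
These three equations give $n_{12}=n_{23}=n_{13}=(c+1)/2$. Call this number $k+1$. Since $X_1$ and $X_2$ are contractible, $X_1\cup X_2$ is homotopy equivalent to the unreduced suspension of $H_{12}$, whose fundamental group is free of rank $k$. Attaching $X_3$ does not change the fundamental group. This proves the first assertion and (i).

For (ii), use $\chi(H_{ij})=\chi(F)/2$ to get
$$\chi(M)=3-\tfrac32\chi(F)+\chi(F)=3-(2k+1)+g,$$
where $g$ is the sum of the genera.

For (iii), call a component of some $H_{ij}$ a \emph{leaf} if its boundary is connected. Each of the three trees has at least two vertices of valence one, and each leaf is a vertex of exactly two of the trees. So there are at least three leaves. Suppose that two distinct leaves have the same boundary. A component of $F$ lies in just one component of each $H_{ij}$, so these leaves belong to $H_{ij}$ and $H_{il}$ with $j\neq l$. Their union is then a closed $3$--manifold in $\partial X_i$, hence all of $\partial X_i$, and so $c=1$. Thus when $k\geq 1$ the boundaries of the leaves are distinct.
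\end{proof}

An example shows what the case $k=1$ looks like, and we will use it again in Section~\ref{sec:building}. Write points of $S^3$ as $(v,z)\in\R^3\times\R$, let $A\in O(3)$ be the identity or a reflection, and set
$$E_A=(S^3\times\R)\big/\bigl((v,z,t)\sim(Av,-z,t+1)\bigr).$$
This is $S^1\tw S^3$ if $A$ is the identity and $S^1\times S^3$ if $A$ is a reflection. Let $X_i$ be the image of
$$\{z\geq 0\}\times\bigl[\tfrac{2(i-1)}{3},\tfrac{2i}{3}\bigr],\qquad i=1,2,3.$$
The intervals have length less than $1$, so each $X_i$ is an embedded standard $4$--ball. The three balls form a connected filling. Its central surface consists of the three spheres $\{z=0\}\times\{t\}$, with $t\in\{0,\frac13,\frac23\}$ modulo $1$. These spheres are parallel in $\partial X_2$ and cut it into four pieces, in the following order:
\begin{itemize}[itemsep=0pt]
\item the $3$--ball $\{z\geq0\}\times\{\frac23\}$, contained in $H_{12}$,
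\item the product $\{z=0\}\times[\frac23,1]$, contained in $H_{23}$,
\item the product $\{z=0\}\times[1,\frac43]$, contained in $H_{12}$, and
\item the $3$--ball $\{z\geq0\}\times\{\frac43\}$, contained in $H_{23}$.
\end{itemize}
The picture in $\partial X_1$ and $\partial X_3$ is the same up to a cyclic permutation of the indices. In particular there are exactly three leaves, all of them $3$--balls.

\section{Splitting Fillings Along $3$--spheres}\label{sec:splitting}

We now show that a leaf bounded by a sphere always signals a summand like the one in the example. Recall that, by Cerf's theorem~\cite{cerf}, the only $S^3$--bundles over $S^1$ are $S^1\times S^3$ and $S^1\tw S^3$.

\begin{theorem}\label{thm:split}
Suppose that $M$ has a filling whose central surface has at most two components of positive genus. Then there is a diffeomorphism
$$M\cong M_0\# E_1\#\cdots\# E_k,$$
where $M_0$ is simply connected, each $E_j$ is an $S^3$--bundle over $S^1$, and $k$ is the rank of the free group $\pi_1(M)$.
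\end{theorem}

\begin{proof}
By Lemma~\ref{lem:join} we may assume that the filling is connected, and then $\pi_1(M)$ is free by Lemma~\ref{lem:count}. We use induction on $k$, there being nothing to prove for $k=0$.

Let $k\geq1$. Since $u(F)\leq 2$, one of the three components of $F$ provided by Lemma~\ref{lem:count}(iii) is a sphere $F_0$. After renumbering the pieces, $F_0=\partial D$ for a component $D$ of $H_{12}$. As $D$ lies in $\partial X_1\cong S^3$, Alexander's theorem shows that $D$ is a $3$--ball. For the same reason, $F_0$ bounds a $3$--ball in $\partial X_3\cong S^3$. Push the interior of this second ball into $X_3$ to obtain a properly embedded, boundary parallel ball $D'$. Then
$$Y=D\cup_{F_0}D'$$
is a smoothly embedded $3$--sphere in $M$.

This sphere does not separate. Indeed, $H_{12}$ has $k+1\geq2$ components, so we can choose interior points $x$ of $D$ and $y$ of another component. Join $x$ to $y$ by a properly embedded arc in $X_1$ and by a properly embedded arc in $X_2$. The resulting loop crosses $Y$ exactly once. It follows that $M\cong M'\# E$, where $E$ is an $S^3$--bundle over $S^1$ and $M'$ is obtained by cutting $M$ along $Y$ and attaching two $4$--balls. The group $\pi_1(M')$ is free of rank $k-1$.

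To complete the induction we produce a suitable filling of $M'$. Arrange the corners along $F_0$ so that $\partial X_3$ is smooth there and $Y$ crosses it transversely. Choose a product neighborhood $Y\times[-1,1]$, disjoint from $F\setminus F_0$, with
$$D\times[-1,0]\subset X_1,\qquad D\times[0,1]\subset X_2,\qquad D'\times[-1,1]\subset X_3.$$
Form $M'$ by deleting $Y\times(-1,1)$ and attaching $4$--balls $C_\pm$ along $Y\times\{\pm1\}$. Add $C_-$ to what remains of $X_1$, and add $C_+$ to what remains of $X_2$. Notice that:
\begin{itemize}[itemsep=0pt]
\item Each $C_\pm$ is attached to its piece along the $3$--ball $D\times\{\pm1\}$, so the first two pieces are still diffeomorphic to $X_1$ and $X_2$.
\item The third piece is $X_3$ cut along the boundary parallel ball $D'$, so it is the disjoint union of a $4$--ball and a copy of $X_3$.
\item The component $D$ disappears from $H_{12}$, while the boundary component $F_0$ of $H_{13}$ and of $H_{23}$ is capped off by $D'\times\{-1\}$ and $D'\times\{1\}$, respectively.
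\end{itemize}
Thus $M'$ has a filling with central surface $F\setminus F_0$. This surface has at most two components of positive genus, and the inductive hypothesis applies.
\end{proof}

By Lemmas~\ref{lem:join} and~\ref{lem:count}(ii), the hypothesis on the genera can be met whenever the Euler characteristic is small. Together with Theorem~\ref{thm:filling}, this gives a $4$--dimensional counterpart to Takens's theorem~\cite{takens} on $3$--manifolds with three critical points.

\begin{cor}\label{cor:split}
Suppose that a closed connected $4$--manifold $M$ has a filling, or a tame function with at most three critical values. Then $\pi_1(M)$ is free of some rank $k$. If $\chi(M)\leq 4-2k$, then $M$ is diffeomorphic to the connected sum of a simply connected manifold with $k$ bundles over $S^1$ with fiber $S^3$.\qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $P_k$ has a tame function with at most three critical values. Since $\chi(P_k)=4-2k$, Corollary~\ref{cor:split} gives
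$$P_k\cong M_0\# E_1\#\cdots\# E_k,$$
with $M_0$ simply connected and $\chi(M_0)=4$. The mod $2$ intersection form of $M_0$ is that of $P_k$, hence that of $Q_k$, and so it is alternating. The integral form of $M_0$ is therefore even and unimodular of rank two, so it is the form of $S^2\times S^2$. By Wall's theorem~\cite{wall}, closed simply connected smooth $4$--manifolds with isomorphic forms become diffeomorphic after adding enough copies of $S^2\times S^2$. So for some $r\geq0$,
\begin{equation}\label{eq:stable}
P_k\# r(S^2\times S^2)\cong E_1\#\cdots\# E_k\#(r+1)(S^2\times S^2).
\end{equation}
If $k=1$, then $E_1$ is non-orientable and the right side is $Q\# r(S^2\times S^2)$. This contradicts Theorem~\ref{thm:akbulut}.

For $k\geq2$ we remove the extra summands by surgery. The right side of~\eqref{eq:stable} is the boundary of
$$W=V\,\natural\,(r+1)(S^2\times B^3),$$
where $V$ is a $5$--manifold made of one $0$--handle and $k$ $1$--handles. Let $c_2,\ldots,c_k\subset\partial W$ be the images of the circles $S^1\times\{*\}$ in the summands $S^1\times S^3$ of $P_k$. Together with a generator of $\pi_1(P)$, they represent a basis of $\pi_1(\partial W)=\pi_1(V)$. Any two bases of a free group are related by Nielsen moves, and these are realized by sliding, reordering and reversing the $1$--handles. So we may assume that $c_j$ is homotopic to a circle in $\partial V$ which runs once over the $j$th $1$--handle and misses the others. Homotopic links of circles in a $4$--manifold are isotopic, so we may take the $c_j$ to be these circles.

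Attach $2$--handles to $W$ along $c_2,\ldots,c_k$, using the product framings from $S^1\times S^3$. The boundary of the resulting manifold $W'$ is $P\# r(S^2\times S^2)$. On the other hand, the new handles cancel $k-1$ of the $1$--handles, so $W'$ is the boundary connected sum of a $B^4$--bundle over $S^1$ with $r+1$ copies of $S^2\times B^3$. Its boundary is non-orientable and is therefore $Q\# r(S^2\times S^2)$. Again this contradicts Theorem~\ref{thm:akbulut}.

Finally, a real analytic function with at most three critical points would be tame and would have at most three critical values.
\end{proof}

The failure of stable diffeomorphism would not be enough without the bound on the Euler characteristic. Kreck's manifolds $(S^1\tw S^3)\# K3$ and $(S^1\tw S^3)\#11(S^2\times S^2)$ are also homeomorphic and not stably diffeomorphic~\cite{kreck}. However, $K3$ has a handle decomposition with no $1$-- or $3$--handles, so the construction which opens the next section gives both of them Morse functions with three critical values.

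\section{Building Functions with Three Critical Points}\label{sec:building}

We start with the Morse function in Theorem~\ref{thm:main}(b). Choose $k+1$ disjoint $3$--balls in the boundary of a $0$--handle. In the first, attach two $2$--handles along a $0$--framed Hopf link. In each of the others, attach a $1$--handle, and also a $3$--handle along a sphere surrounding one of its feet. Take exactly one of the $1$--handles to be non-orientable. Adding a $4$--handle gives $Q_k$. The attaching regions of the $1$--, $2$-- and $3$--handles are disjoint and lie in the boundary of the $0$--handle, so the corresponding critical points can all be placed on one level.

Takens's method merges critical points on a common level into one, but it produces flat germs~\cite{st}. To get an analytic function we instead find a filling of $Q_k$ whose middle piece is modeled on a homogeneous polynomial.

\begin{lemma}\label{lem:model}
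There are a filling of $Q_k$ by three standard $4$--balls and a homogeneous polynomial $g:\R^4\to\R$, of odd degree $d\geq3$, such that $0$ is a regular value of $g|_{S^3}$ and
$$(\partial X_2,H_{12})\cong\bigl(S^3,\,S^3\cap\{g\leq0\}\bigr).$$
\end{lemma}

\begin{proof}
The genus two trisection of $S^2\times S^2$ in~\cite{gk} is a filling by three standard balls, and its central surface is a Heegaard surface in each $\partial X_i$. As with trisections, we can take the connected sum of two fillings at points of their central surfaces, matching the three sectors. Each new piece is then the boundary connected sum of the corresponding old ones.

Sum the filling of $S^2\times S^2$ with $k$ of the fillings of the bundles $E_A$ described above, one non-orientable and the rest orientable. In each $E_A$, use a point on the middle one of the three parallel spheres in $\partial X_2$. This gives a filling of $Q_k$ by standard balls. Its central surface, seen in $\partial X_2$, consists of a genus two Heegaard surface together with the boundaries of $2k$ disjoint balls, $k$ in the interior of each handlebody. The complementary regions belong alternately to $H_{12}$ and $H_{23}$. Genus two Heegaard splittings of $S^3$ are unique~\cite{waldhausen}, so this description determines the pair $(\partial X_2,H_{12})$ up to diffeomorphism.

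We next realize this pair by an odd function. Begin with the coordinate function $x_4$ on $S^3$, and choose $k+1$ small balls which, together with their antipodal images, are pairwise disjoint. Center one on the equator and put the others in $\{x_4>0\}$. In the first, alter the function so that its zero set acquires a trivial handle. In each of the others, make the function negative on a smaller open ball. Do this keeping $0$ a regular value, and make the corresponding changes in the antipodal balls so that the resulting function $g_0$ satisfies $g_0(-x)=-g_0(x)$. The zero set of $g_0$ is the twice stabilized equator together with $k$ small spheres on each side, as required.

Approximate $g_0$ in the $C^1$ topology by the restriction of a polynomial, and replace this polynomial by its odd part. If the approximation is close enough, $0$ is still a regular value and the region where the function is non-positive changes only by an isotopy. Finally, multiply the homogeneous terms by suitable powers of $|x|^2$ so that they all have the same odd degree $d\geq3$. This does not change the values on $S^3$.
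\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The Morse function has been constructed above. For the analytic function, take the filling and the polynomial $g$ from Lemma~\ref{lem:model}, and identify $F$ with $S^3\cap g^{-1}(0)$. By Euler's identity, $g$ vanishes at each of its critical points. Since $0$ is a regular value of $g|_{S^3}$, the origin is the only critical point, and by homogeneity
\begin{equation}\label{eq:gradient}
|\nabla g(x)|\geq c\,|x|^{d-1}
\end{equation}
for some $c>0$.

Choose $R$ so large that $[-R^{-d},R^{-d}]$ consists of regular values of $g|_{S^3}$, and let
$$N=\{x\in\R^4: |g(x)|\leq1,\ |x|\leq R\}.$$
The radial vector field is transverse to every face of $N$, so $N$ is a standard $4$--ball. Radial projection identifies $\partial N\cap\{g\leq0\}$ with $H_{12}$ and $\partial N\cap\{g\geq0\}$ with $H_{23}$. The face $N\cap\{|x|=R\}$ is a product $F\times[-1,1]$ on which $g$ is the second coordinate. Glue $H_{13}\times[-1,1]$ to $N$ along this face, using a collar in $N$ whose lines lie in level sets of $g$, and extend $g$ by the projection to $[-1,1]$.

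The result is a cobordism from $H_{12}\cup H_{13}\cong S^3$ to $H_{23}\cup H_{13}\cong S^3$, with a smooth function whose only critical point is the origin of $N$. Cap off the two ends with unit balls $B_\pm$ carrying the functions $\pm(2-|x|^2)$. We obtain a smooth function $f$ with three critical points on a closed manifold $M$.

The three standard balls
$$B_-\cup(H_{13}\times[-1,0]),\qquad N,\qquad B_+\cup(H_{13}\times[0,1])$$
form a filling of $M$. Their pairwise intersections are $H_{12}$, $H_{23}$ and $H_{13}$, joined along $F$ exactly as they are in $Q_k$. A regular neighborhood of the union of these three $3$--manifolds is obtained by attaching the products $H_{ij}\times I$ to $F\times D^2$, so it is the same in $M$ as in $Q_k$. In both manifolds its complement consists of three standard balls. Every diffeomorphism of $S^3$ extends over $B^4$~\cite{cerf}, and hence $M\cong Q_k$.

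It remains to make $f$ analytic. Since $Q_k$ embeds analytically in a Euclidean space~\cite{grauert}, the real analytic functions form a dense linear subspace of $C^{d+1}(Q_k)$. A dense linear subspace of a Banach space meets each closed affine subspace of finite codimension in a dense subset. So we can choose an analytic function $\widetilde f$, arbitrarily $C^{d+1}$--close to $f$, with the same $d$--jet as $f$ at each of the three critical points.

Near each critical point we have a fixed smooth chart in which $f$ is, up to an additive constant, either $g$ or $\pm|x|^2$. In these charts Taylor's theorem gives
$$|\nabla(\widetilde f-f)(x)|\leq\epsilon\,|x|^{d},$$
with $\epsilon$ as small as we like. By~\eqref{eq:gradient} and the corresponding estimate for $|x|^2$, the origin is the only critical point of $\widetilde f$ in a fixed ball in each chart. Outside these three balls $df$ is bounded away from zero, so a close enough $\widetilde f$ has no critical points there. Thus $\widetilde f$ has exactly three critical points.
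\end{proof}

The proof of Theorem~\ref{thm:main}(a) also shows that $P_k$ has no filling, whereas Lemma~\ref{lem:model} fills $Q_k$ with three standard balls. We collect the consequences.

\begin{cor}
None of the following numbers is a homeomorphism invariant, and so none is a homotopy invariant, of closed smooth $4$--manifolds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the least number of critical points of a real analytic function,
\item the least number of critical points of a tame function, or of a function with cone-like critical points,
\item the least number of critical values of a Morse function,
\item the least number of balls in a filling in the sense of Takens.\qed
\end{enumerate}
\end{cor}

Tameness of the level sets was used only to obtain the product $F\times[0,\infty)$ in the proof of Theorem~\ref{thm:filling}. We do not know whether $P$ carries a smooth function with three critical points. If it does, then its middle level set, with the critical point removed, is not the interior of any compact $3$--manifold.

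\end{document}
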